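\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\dist{{\rm dist}}
\def\id{{\rm id}}
\def\pr{{\rm pr}}
\def\st{{\rm st}}

\title[Realising attractors in Euclidean spaces]{On the realisation of finite-dimensional attractors in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\AA$ be the global attractor of a homeomorphism of a normed space, and suppose that its topological dimension is at most $k$. Robinson and S\'anchez-Gabites showed that the dynamics on $\AA$ can be reproduced by a homeomorphism of $\R^{4k+4}$ whose global attractor is arbitrarily close to the copy of $\AA$, and conjectured that the two sets can be made equal. We lower the dimension to $2k+2$ and show that this is optimal for every $k\ge1$. We prove the conjecture for $k\le1$ and disprove it for every $k\ge2$.

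The counterexample is a homeomorphism of Hilbert space that has a two-dimensional global attractor and no fixed point. We also construct a flow on Hilbert space whose global attractor is finite-dimensional but is not conjugate to the global attractor of any semiflow on any $\R^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dissipative evolution equations often have a compact global attractor of finite dimension, although their phase space is infinite-dimensional (see Hale, 1988). Eden et al.\ (1994) asked whether the motion on such an attractor can be generated by a finite-dimensional system. Pinto de Moura et al.\ (2011) gave a partial answer for flows under strong regularity assumptions.

For discrete time, Robinson \& S\'anchez-Gabites (2013, Theorem 6.1) obtained a result that needs no regularity. If $\AA$ is the global attractor of a homeomorphism $F$ and $\dim\AA\le k$, then for each $\epsilon>0$ there is a homeomorphism $f$ of $\R^{4k+4}$ that reproduces $F$ on a copy $A$ of $\AA$ and whose global attractor $A_f$ lies within $\epsilon$ of $A$. They conjectured that one can take $A_f=A$, and noted that this was unknown even if $f$ is only required to be continuous.

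Here we find the optimal dimension in their theorem, which is $2k+2$, and we settle their conjecture, which is true for $k\le1$ and false for $k\ge2$ (Theorem \ref{main}). The analogous statement for flows is false as well (Theorem \ref{flow}).

The obstruction is that a global attractor in $\R^n$ contains a fixed point, while a global attractor in Hilbert space need not. Whether a continuous self-map of a closed convex subset of a Banach space must have a fixed point when it has a compact attractor is an old question of asymptotic fixed point theory; see Nussbaum (1972), Mallet-Paret \& Nussbaum (2008), and the survey by Steinlein (2015). The answer is known to be positive for $\alpha$-contractions (see Hale \& Lopes, 2008), for maps with equicontinuous iterates (Janos \& Solomon, 1978), and for maps with a compact iterate (Cauty, 2017). Our example shows that it is negative in general, which to our knowledge is new. A related conjecture of Horn on commuting maps was recently disproved by Temur (2026), using a different construction.

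The bound $2k+2$ comes from applying the following classical theorem (see Hurewicz \& Wallman, 1941) to many maps at once.

\begin{theorem}[Menger--N\"obeling]\label{MN}
If $X$ is a compact metric space with $\dim X\le k$, then the embeddings form a dense $G_\delta$ subset of $C(X,\R^{2k+1})$.
\end{theorem}

Section 2 contains two preliminary lemmas. In Section 3 we extend homeomorphisms of compacta to $\R^{2k+2}$ and show that $\R^{2k+1}$ is too small. In Section 4 we prove that every periodic homeomorphism of a finite-dimensional compactum of trivial shape occurs on a global attractor in Hilbert space, and in Section 5 we construct such a homeomorphism with no fixed point. Section 6 treats one-dimensional attractors. The main theorems are assembled in Section 7.

\section{Attractors, shape, and fixed points}

Throughout, $E$ is a real normed space, maps are continuous, and a compactum is a non-empty compact metric space. We write $N(A,\epsilon)$ for the open $\epsilon$-neighbourhood of $A$. A compact set $A$ \emph{attracts} $B$ under $F$ if, for each $\epsilon>0$, $F^n(B)\subset N(A,\epsilon)$ for all large $n$. The \emph{global attractor} of $F:E\to E$ is the compact set $\AA$, if there is one, that satisfies $F(\AA)=\AA$ and attracts all bounded sets. The definition for semiflows is analogous.

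A compactum in a normed space has \emph{trivial shape} if it is contractible in each of its neighbourhoods. This is equivalent to every map from it into an absolute neighbourhood retract (ANR) being null-homotopic, so it does not depend on the embedding. Such a compactum is connected. The first lemma is a small variation on results of Garay (1991) and Robinson \& S\'anchez-Gabites (2013).

\begin{lemma}\label{shape}
If $F:E\to E$ is injective on its global attractor $\AA$, then $\AA$ has trivial shape.
\end{lemma}

\begin{proof}
Let $c_t:\AA\to E$ be the linear homotopy from the inclusion to a constant. Then $F^n\circ c_t\circ(F|_\AA)^{-n}$ is another such homotopy, and for large $n$ it takes place in any given neighbourhood of $\AA$.
\end{proof}

The second is a standard fixed point result in the manner of Browder (1959).

\begin{lemma}\label{fixed}
Let $O\subset\R^n$ be open, let $f:O\to\R^n$ be a map, and let $A=f(A)\subset O$ be a compactum of trivial shape that attracts one of its neighbourhoods. Then $f$ has a fixed point in $A$.
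\end{lemma}

\begin{proof}
Near $A$ the function $\ell(x)=\sup_{j\ge0}(2-2^{-j})\,\dist(f^j(x),A)$ is continuous, vanishes exactly on $A$, and satisfies $\ell(f(x))<\ell(x)$ off $A$. So for small $c>0$ the set $K=\{\ell\le c\}$ is compact, is attracted by $A$, and has $f(K)\subset{\rm int}\,K$. Choose a compact polyhedron $P\subset K$ with $f(K)\subset{\rm int}\,P$.

A contraction of $A$ in ${\rm int}\,P$ extends to a neighbourhood of $A$, so $f^j:P\to P$ is null-homotopic for large $j$. Hence $f$ is nilpotent on the reduced homology of $P$ and has Lefschetz number $1$. It therefore has a fixed point in $P$, which must lie in $A$.
\end{proof}

\section{Extending homeomorphisms of compacta}

\subsection{Dimension $2k+2$}

Let $X$ be a compactum with $\dim X\le k$, and put $n=2k+2$. We call a pair $(u,v)$ of maps $X\to\R^n$ \emph{admissible} if for each $i=1,\dots,n$ the map
\begin{equation}\label{mixed}
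(v_1,\dots,v_{i-1},u_{i+1},\dots,u_n):X\to\R^{2k+1}
\end{equation}
is injective. For such a pair the shearing trick of Klee (1955) can be applied to one coordinate at a time. The same device is used for affine varieties by Kaliman (1991), and the fact that tame embeddings unknot in this range of dimensions is well known (see Bryant, 1969).

\begin{lemma}\label{shear}
If $(u,v)$ is admissible and $\sup|u-v|<\delta$, then there is a homeomorphism $h$ of $\R^n$ with $h\circ u=v$ that is the identity outside $N(u(X),3\delta)$.
\end{lemma}

\begin{proof}
Let $w^i=(v_1,\dots,v_i,u_{i+1},\dots,u_n)$, so that $w^0=u$, $w^n=v$ and $|w^i-u|<\delta$. The maps $w^{i-1}$ and $w^i$ differ only in the $i$th coordinate, and their other coordinates form the embedding (\ref{mixed}). By Tietze's theorem there is a map $\psi:\R^{n-1}\to[-\delta,\delta]$ whose composition with this embedding is $v_i-u_i$.

Let $\chi(x)=\max\{0,1-\dist(x,w^{i-1}(X))/(2\delta)\}$, and let $h_i$ add $\chi(x)\psi(\hat x)$ to the $i$th coordinate of $x$, where $\hat x$ denotes the other coordinates. On each line parallel to the $i$th axis, $h_i$ is the identity plus a $\frac12$-Lipschitz function. So $h_i$ is a continuous bijection that is the identity outside $N(u(X),3\delta)$, and hence a homeomorphism. Since $h_i\circ w^{i-1}=w^i$, we can take $h=h_n\circ\dots\circ h_1$.
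\end{proof}

\begin{lemma}\label{generic}
Let $F$ be a homeomorphism of $X$. There is a sequence $u^0,u^1,\dots$ in $C(X,\R^n)$, with infinitely many terms in every non-empty open set, such that $(u^0,u^0\circ F)$ and all the pairs $(u^a,u^b)$ with $a\ne b$ are admissible.
\end{lemma}

\begin{proof}
The space of sequences is a countable product of copies of $C(X,\R)$, so it is a Baire space. For each pair in the statement and each $i$, the map (\ref{mixed}) is obtained by projecting onto $2k+1$ distinct factors and possibly composing some of them with $F$. This operation is continuous and open, so by Theorem \ref{MN} the map (\ref{mixed}) is injective for a dense $G_\delta$ set of sequences. The density requirement also defines a dense $G_\delta$, because $C(X,\R^n)$ is separable. These countably many sets have a common point.
\end{proof}

\begin{proposition}\label{upper}
Let $F$ be a homeomorphism of a compactum $X$ of trivial shape with $\dim X\le k$. There is an embedding $e:X\to\R^{2k+2}$, with image $A$, such that for every $\epsilon>0$ some homeomorphism $f$ of $\R^{2k+2}$ satisfies $f\circ e=e\circ F$ and has a global attractor $A_f$ with $A\subset A_f\subset N(A,\epsilon)$.
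\end{proposition}

\begin{proof}
Take the sequence from Lemma \ref{generic} and let $e=u^0$. Lemma \ref{shear} gives a compactly supported homeomorphism $g$ with $g\circ e=e\circ F$.

Put $U=N(A,\epsilon)$. Let $c_t:X\to U$ be a homotopy from $e$ to a constant, which after a translation we take to be $0$, and choose $\delta>0$ with $N(c_t(X),4\delta)\subset U$ for all $t$. We can find terms $v^0=e,v^1,\dots,v^l$ of the sequence, with distinct indices, such that each is within $\delta/3$ of some $c_t$, consecutive ones are within $\delta$ of each other, and $|v^l|<\delta/3$. Applying Lemma \ref{shear} $l$ times gives a homeomorphism $h$ that is the identity outside $U$ and has $h(A)\subset B(0,\delta/3)$. The ball $B=\bar B(0,\delta)$ lies in $U$, and therefore so does $h^{-1}(B)$.

Choose $R>\delta$ such that $hgh^{-1}$ is the identity outside $B(0,R)$. Let $c$ be a radial homeomorphism that is the identity on $B(0,\delta/3)$ and has $c(x)=\delta x/R$ for $|x|\ge R$. Then $chgh^{-1}$ maps $\bar B(0,R)$ into $B$ and is multiplication by $\delta/R$ elsewhere, so it has a global attractor contained in $B$. Its conjugate $f=h^{-1}chg$ agrees with $g$ on $A$ and has a global attractor $A_f\subset h^{-1}(B)\subset U$. Finally, $A\subset A_f$ because $A$ is compact and invariant.
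\end{proof}

\subsection{An obstruction in dimension $2k+1$}

The space below is a variant of the contractible compactum that Repov\v s et al.\ (1995) showed does not embed in $\R^{2k}$; see also Melikhov \& Shchepin (2006, Example 2.17). We equip it with a symmetry that raises the obstruction by one dimension.

\begin{proposition}\label{lower}
For each $k\ge1$ there are a contractible $k$-dimensional compactum $X$ and a homeomorphism $F$ of $X$ with $F^4=\id$ such that no embedding $e:X\to\R^n$ with $n\le2k+1$ satisfies $g\circ e=e\circ F$ for a homeomorphism $g$ of $\R^n$.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, let $Y=\bigcup_j[0,\omega^j]\subset\C$ be the triod, and let $T=Y^k$. Put $Z=\{0\}\cup\{\pm1/m,\pm i/m:\ m\ge1\}$ and
$$
X=(T\times Z)\cup\bigl(\{0\}\times([-1,1]\cup[-i,i])\bigr),\qquad F(t,z)=(t,iz).
$$
Then $X$ is contractible and $k$-dimensional, and $F^4=\id$.

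For $\zeta\in\C$ with $|\zeta|\le1$, order the three numbers ${\rm Re}(\zeta\bar\omega^j)$ as $a\ge b\ge c$, and set $\tau_1(\zeta)=\frac12(a-b)\omega^j$, where $j$ is an index at which the maximum is attained. This defines a continuous map into $Y$. Since $\tau_1(-\zeta)=\frac12(b-c)\omega^{j'}$, where the minimum is attained at $j'$, we have $\tau_1(\zeta)\ne\tau_1(-\zeta)$ for $\zeta\ne0$. Applying $\tau_1$ in each coordinate gives a map $\tau$ from the closed unit ball $D$ of $\C^k$ to $T$ with $\tau(\xi)\ne\tau(-\xi)$ for $\xi\ne0$.

Suppose that $e$ and $g$ exist. Adding trivial coordinates, we may assume that $n=2k+1$. On the $2k$-sphere $S=\partial(D\times[-1,1])$ define, for a small non-zero $z\in Z$,
\begin{align*}
p(\xi,s)&=\tfrac{1+s}2\,e(\tau(\xi),z)+\tfrac{1-s}2\,e(\tau(\xi),-z),\\
\Phi(\xi,s)&=\bigl(p(\xi,s),p(-\xi,-s)\bigr).
\end{align*}
Choose $\eta>0$ with $|e(\tau(\xi),0)-e(\tau(-\xi),0)|>2\eta$ whenever $|\xi|=1$. Since $g$ fixes $e(T\times\{0\})$ pointwise, we can take $z$ so small that
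\begin{equation}\label{near}
p(\xi,s),\ g^2(p(\xi,s))\in B\bigl(e(\tau(\xi),0),\eta\bigr)\quad\mbox{for all }(\xi,s)\in S.
\end{equation}
Then $\Phi$ takes values in $\Omega=\{(x,y)\in\R^n\times\R^n:\ x\ne y\}$. On the faces $s=\pm1$ this holds because $z\ne-z$, and on $|\xi|=1$ it follows from (\ref{near}). The composition of $\Phi$ with the homotopy equivalence $\Omega\to S^{2k}$, $(x,y)\mapsto(x-y)/|x-y|$, is an odd map. By Borsuk's theorem, $\Phi_*$ is non-zero on $H_{2k}$.

Let $\rho(\xi,s)=(\xi,-s)$. The maps $(g^2\times g^2)\circ\Phi$ and $\Phi\circ\rho$ agree on the faces $s=\pm1$, so by (\ref{near}) they are linearly homotopic in $\Omega$. Now $g\times g$ acts on $H_{2k}(\Omega)\cong\Z$ by $\pm1$, so its square acts trivially, while $\rho$ has degree $-1$. Thus $\Phi_*=-\Phi_*$, a contradiction.
\end{proof}

\section{Periodic dynamics on attractors in Hilbert space}

We need three known facts. Recall that a subset of $\R^m$ is \emph{cellular} if it is the intersection of a sequence of topological closed $m$-balls, each contained in the interior of the previous one.

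\begin{itemize}
\item[(a)] A compactum of trivial shape that lies in a hyperplane of $\R^m$, $m\ge5$, is cellular (McMillan, 1964; Daverman, 1986, III.18, Corollary 5A).
\item[(b)] If $X\subset\R^m$ is cellular, there is a map $g:\R^m\to\R^m$, equal to the identity outside a ball, that sends $X$ to $0$ and maps $\R^m\setminus X$ homeomorphically onto $\R^m\setminus\{0\}$ (Brown, 1960a).
\item[(c)] For $\HH=\ell^2(\Z)$ there is a homeomorphism $\kappa:\HH\to\HH\setminus\{0\}$ with $\|\kappa(y)-y\|\le1$ for all $y$ (a special case of Anderson, 1969).
\end{itemize}

Garay (1991) used (b) to make a cellular set attracting, by pushing slowly along the preimages of rays. A symmetry of $X$ need not respect these rays, so we let them vary with a clock that advances by one at each step. The clock is stored in $\HH\setminus\{0\}$, and (c) removes the states in which it cannot be read. The idea of gaining freedom from an extra cyclic variable comes from the product trick of Mather (1965).

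\begin{theorem}\label{hilbert}
Let $F$ be a periodic homeomorphism of a finite-dimensional compactum $X$ of trivial shape. Then there is a homeomorphism $G$ of a separable Hilbert space that has a global attractor on which it is conjugate to $F$. Moreover, $G-\Lambda$ is bounded for a linear map $\Lambda$ such that $2\Lambda$ lies on a norm-continuous one-parameter group of orthogonal operators.
\end{theorem}

\begin{proof}
Let $F^p=\id$ and let $e$ embed $X$ in $\R^d$ with $d\ge4$. Identify $X$ with its image in $\R^m$, $m=pd+1$, under
$$
x\mapsto\bigl(e(x),e(F(x)),\dots,e(F^{p-1}(x)),0\bigr).
$$
Then $F$ is the restriction of an element $L\in SO(m)$ of finite order, which permutes the blocks cyclically and multiplies the last coordinate by a suitable sign. By (a), $X$ is cellular. Let $g$ be as in (b).

\emph{Step 1: a family of collapsing maps.}
The homeomorphism $w=LgL^{-1}g^{-1}$ of $\R^m\setminus\{0\}$ extends to a compactly supported homeomorphism of $\R^m$ that fixes $0$. Let $w_s(x)=sw(x/s)$ for $0<s\le1$ and $w_0=\id$ (the Alexander isotopy). Set $g_s=w_sg$ for $s\in[0,1]$. Since $g_1=Lg_0L^{-1}$, the rule
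$$
g_{s+1}=Lg_sL^{-1}
$$
extends this to a continuous family $(g_s)_{s\in\R}$, which is periodic in $s$. Each $g_s$ has the properties in (b), with the same ball, and $(s,y)\mapsto g_s^{-1}(y)$ is continuous for $y\ne0$.

\emph{Step 2: a slow inward push.}
The map $(s,y)\mapsto g_s^{-1}(y)$ is uniformly continuous when $y$ is confined to a compact annulus. We can therefore choose a homeomorphism $\alpha$ of $[0,\infty)$, with $\alpha(r)<r$ for $r>0$ and $\alpha(r)=r/2$ for large $r$, that is so close to the identity on $(0,1]$ that
\begin{equation}\label{slow}
|g_s^{-1}(\alpha(r)\xi)-g_s^{-1}(r\xi)|\le r\qquad(0<r\le1,\ |\xi|=1,\ s\in\R).
\end{equation}
Let $a(r\xi)=\alpha(r)\xi$. Define $D_s=g_s^{-1}ag_s$ on $\R^m\setminus X$ and $D_s=\id$ on $X$, and put $f_s=LD_s$.

By (\ref{slow}), $f_s(x)$ is jointly continuous in $(s,x)$. Each $f_s$ is a bijection that equals $F$ on $X$ and $L/2$ outside a fixed ball, so $f_s^{-1}(x)$ is jointly continuous too. By periodicity, the families $(f_s)$ and $(f_s^{-1})$ are equicontinuous. Since $g_{s+1}f_s=Lg_sD_s=Lag_s$, we have
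\begin{equation}\label{lyap}
|g_{s+1}(f_s(x))|=\alpha(|g_s(x)|).
\end{equation}

\emph{Step 3: the clock.}
Let $\Sigma$ be the shift on $\HH$, $(\Sigma y)_j=y_{j-1}$. For $y\ne0$ let $\theta(y)$ be the unique solution of $\sum_jy_j^2\tanh(\theta-j)=0$. The left-hand side is jointly continuous and strictly increasing in $\theta$, so $\theta(y)$ is continuous. Also $\theta(\Sigma y/2)=\theta(y)+1$. On
$$
E'=\bigl(\R^m\times(\HH\setminus\{0\})\bigr)\cup\bigl(X\times\{0\}\bigr)
$$
define
$$
G'(x,y)=\bigl(f_{\theta(y)}(x),\Sigma y/2\bigr)\quad(y\ne0),\qquad G'(x,0)=(F(x),0).
$$
This is a bijection. Both it and its inverse are continuous, including at points of $X\times\{0\}$, by equicontinuity and the fact that $f_s|_X=F$ for all $s$.

Each application of $G'$ halves $\|y\|$ and, by (\ref{lyap}), replaces $|g_{\theta(y)}(x)|$ by its image under $\alpha$. The iterates of $\alpha$ tend to $0$ uniformly on bounded sets, and $\dist(x,X)\to0$ as $|g_s(x)|\to0$, uniformly in $s$. So $X\times\{0\}$ attracts the bounded subsets of $E'$.

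\emph{Step 4: $E'$ is a Hilbert space.}
Let $d(x)=\min\{1,\dist(x,X)\}$. With $\kappa$ as in (c), define
$$
\Theta(x,y)=\bigl(x,d(x)\kappa(y/d(x))\bigr)\quad(x\notin X),\qquad\Theta(x,y)=(x,y)\quad(x\in X).
$$
This is a bijection $\R^m\times\HH\to E'$. Both $\Theta$ and $\Theta^{-1}$ move $(x,y)$ by at most $d(x)$, so both are continuous. Thus $G=\Theta^{-1}G'\Theta$ is a homeomorphism of $\R^m\times\HH$ with global attractor $X\times\{0\}$, on which it acts as $F$.

Finally, $G-\Lambda$ is bounded for $\Lambda=\frac12(L\oplus\Sigma)$. The rotation $L$ lies on a one-parameter subgroup of $SO(m)$, and $\Sigma$ lies on the group of Fourier multipliers $e^{it\xi}$, $|\xi|<\pi$.
\end{proof}

\section{A periodic homeomorphism without fixed points}

Conner \& Floyd (1959) constructed periodic maps without fixed points from an equivariant null-homotopic self-map of $S^3$. We carry out their idea on a two-dimensional complex.

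\begin{proposition}\label{CF}
There are a compactum $X$ of trivial shape with $\dim X\le2$ and a homeomorphism $F$ of $X$ that has $F^6=\id$ and no fixed point.
\end{proposition}

\begin{proof}
Let $\gamma$ generate the cyclic group of order $6$, with subgroups $P=\langle\gamma^3\rangle$ and $Q=\langle\gamma^2\rangle$. Let $A$ and $B$ be copies of $\R/\Z$ on which $\gamma$ acts by adding $1/3$ and $1/2$ respectively. Form a connected graph $\Gamma$ by joining $j/3\in A$ to $j/2\in B$ with an edge for each $j\in\Z/6$, and let $\gamma$ permute these six edges cyclically. Attach finitely many free orbits of $2$-cells to obtain a simply connected complex $K$. Then $\gamma$ has no fixed point in $K$.

Define $h:\Gamma\to\Gamma$ to be $x\mapsto-2x$ on $A$, $x\mapsto3x$ on $B$, and the identity on the six edges. This map is well defined and commutes with $\gamma$. Let $M=H_1(\Gamma)$, and let $\partial:H_2(K,\Gamma)\to M$ be the boundary map, which is onto. We claim that there is an equivariant homomorphism $\sigma:M\to H_2(K,\Gamma)$ with $\partial\sigma=h_*$.

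The group $P$ fixes $A$ and permutes the other cells of $\Gamma$ freely. The exact sequence
$$
0\to H_1(\Gamma,A)\to C_1(\Gamma,A)\to C_0(\Gamma,A)\to0
$$
shows that $H_1(\Gamma,A)=M/H_1(A)$ is projective over $\Z P$. So $M=\Z[A]\oplus M'$, where $[A]$ is the class of the circle $A$ and $M'$ is projective over $\Z P$. By projectivity, $h_*|_{M'}$ has a $P$-equivariant lift through $\partial$. On $\Z[A]$ such a lift is given by $[A]\mapsto-(c+\gamma^3c)$, where $\partial c=[A]$. Together these give a $P$-equivariant lift $\sigma_P$ of $h_*$.

In the same way, using $[B]\mapsto c'+\gamma^2c'+\gamma^4c'$ with $\partial c'=[B]$, we obtain a $Q$-equivariant lift $\sigma_Q$. Then
$$
\sigma=\sum_{q\in Q}q\sigma_Pq^{-1}-\sum_{p\in P}p\sigma_Qp^{-1}
$$
is equivariant for the whole group, and $\partial\sigma=3h_*-2h_*=h_*$. This proves the claim.

Choose one $2$-cell $c$ from each orbit. Since $K$ is simply connected, $h$ extends over $c$. The extension can be altered by any element of $\pi_2(K)=H_2(K)=\ker\partial$, so we can arrange that it represents $\sigma\partial c\in H_2(K,\Gamma)$. Extending equivariantly gives a map $h:K\to K$ that commutes with $\gamma$ and induces $\sigma\partial$ on $H_2(K,\Gamma)$. It therefore vanishes on $H_2(K)=\pi_2(K)$. As $K$ has the homotopy type of a wedge of $2$-spheres, $h$ is null-homotopic.

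Let $X$ be the inverse limit of copies of $K$ with bonding map $h$, and let $F$ act as $\gamma$ in each coordinate. Then $\dim X\le2$, $F^6=\id$, and $F$ has no fixed point. Any map from $X$ to an ANR factors up to homotopy through a coordinate projection, and hence through $h$. So $X$ has trivial shape.
\end{proof}

\section{One-dimensional attractors}

In dimension one we can realise the attractor exactly. We first do so with a non-invertible map, and then double the dimension to restore invertibility. The doubling step is in the spirit of Barge \& Martin (1990), but uses an explicit map of H\'enon type.

\begin{lemma}\label{henon}
Let $K_0\supset K_1\supset\cdots$ be compact subsets of $\R^m$ with intersection $X$. Let $\varphi:\R^m\to\R^m$ map $X$ homeomorphically onto itself, and suppose that $\overline{\varphi(\R^m)}\subset{\rm int}\,K_0$ and $\varphi(K_j)\subset{\rm int}\,K_{j+1}$ for all $j$. Then some homeomorphism of $\R^{2m}$ has global attractor $X\times\{0\}$ and acts on it as $\varphi$.
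\end{lemma}

\begin{proof}
Extend $(\varphi|_X)^{-1}$ to a bounded map $\psi:\R^m\to\R^m$, and let $|\varphi|,|\psi|\le C$. Choose $\gamma_j\downarrow0$ such that the closed $\gamma_j$-neighbourhood of $\varphi(K_j)$ lies in $K_{j+1}$ and the closed $\gamma_0$-neighbourhood of $\varphi(\R^m)$ lies in $K_0$. The numbers
$$
\eta_{j+1}=2^{-j}+\sup\{|x-\psi(x')|:\ x\in K_j,\ |x'-\varphi(x)|\le\gamma_j\}
$$
decrease strictly to $0$. Take $\eta_0>\max\{4C,\eta_1\}$, and choose a radial homeomorphism $\beta$ of $\R^m$ with $|\beta(v)|\le|v|/2$ for all $v$ and $|\beta(v)|\le\gamma_j$ for $|v|\le\eta_j$. Define $f(x,v)=(x',v')$ by
$$
x'=\varphi(x)+\beta(v),\qquad v'=x-\psi(x').
$$
This is a homeomorphism, because $x=v'+\psi(x')$ and $v=\beta^{-1}(x'-\varphi(x))$. It acts as $\varphi$ on $X\times\{0\}$ and maps $M_j=K_j\times\bar B(0,\eta_j)$ into $M_{j+1}$.

Two steps take $v$ to a vector of length at most $2C+|v|/2$. So on any bounded set of initial points we eventually have $|v|\le\eta_0$ at all times, and from the next step on the orbits lie in $M_0$. The result follows since $\bigcap_jM_j=X\times\{0\}$.
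\end{proof}

Let $\pi_j:T_{j+1}\to T_j$, $j\ge0$, be piecewise linear maps of finite trees, with inverse limit $T_\infty$. The \emph{telescope} $Y$ of this sequence is the union of the mapping cylinders of the $\pi_j$, compactified by $T_\infty$. Its points are the pairs $(y,t)$ with $t\in[0,\infty]$ and $y\in T_{\lceil t\rceil}$. There are a continuous height function $\lambda(y,t)=t$ and natural projections $\pr_j:\{\lambda\ge j\}\to T_j$. A sequence converges to $x\in T_\infty$ precisely when its heights tend to $\infty$ and each of its projections converges to that of $x$.

The telescope is a compact absolute retract (Krasinkiewicz, 1976). The next lemma is an instance of the level-preserving embeddings studied by Melikhov \& Shchepin (2006).

\begin{lemma}\label{tel}
The telescope $Y$ embeds in $\R^4$.
\end{lemma}

\begin{proof}
We choose piecewise linear embeddings $u_j:T_j\to\R^3$ inductively. Given $u_j$, triangulate $T_{j+1}$ so that $u_j\pi_j$ is linear on edges. Let $w_j:T_{j+1}\to\R^3$ be linear on edges with its vertices in general position. The determinants that test general position for $u_j\pi_j+sw_j$ are polynomials in $s$ with non-zero leading coefficients. So there is an $s_j>0$ such that this map is an embedding for all $s\in(0,s_j]$. Put $u_{j+1}=u_j\pi_j+s_jw_j$.

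If the $s_j$ decrease fast enough, the maps $u_j\pr_j$ converge uniformly on $T_\infty$ to an injective map. Then
$$
(y,t)\mapsto\bigl(u_j\pi_j(y)+(t-j)s_jw_j(y),\,2^{-t}\bigr),\qquad j<t\le j+1,
$$
extends to a continuous injection of $Y$.
\end{proof}

\begin{proposition}\label{one}
Suppose that $F:E\to E$ is injective on its global attractor $X$ and that $\dim X=1$. Then $F|_X$ is conjugate to the restriction of a homeomorphism of $\R^8$ to its global attractor.
\end{proposition}

\begin{proof}
The plan is to describe $X$ by trees that record how its neighbourhoods are connected, so that $F$ carries each tree into the next.

\emph{Step 1: neighbourhoods.}
By Lemma \ref{shape} and the theorem of Case \& Chamberlin (1960), $X$ is tree-like. So it is the inverse limit of finite trees $\Gamma_a$ with piecewise linear bonding maps (Marde\v si\'c \& Segal, 1963; Brown, 1960b). Subdividing inductively, we may assume that each edge of $\Gamma_{a+1}$ maps linearly into an edge of $\Gamma_a$, and that for $b\le a$ the image in $\Gamma_b$ of each edge of $\Gamma_a$ has diameter less than $1/(a+1)$. Let $Z$ be the telescope of this sequence.

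Replace $E$ by $E\times\ell^2$ and $F$ by $(x,y)\mapsto(F(x),0)$. The inclusion of $X$ then extends to an embedding of $Z$: extend it to a map into the first factor, and embed $Z/X$ in the second with $X$ going to $0$. Let $q:E\to Z$ be a retraction. The maps $p_a=\pr_a\circ q$ are defined on neighbourhoods of $X$ and commute with the bonding maps.

The sets $O_i=\{x:\ F^n(x)\in N(X,2^{-i})\mbox{ for all }n\ge0\}$ are open, bounded and positively invariant, and $F^{n_i}(O_i)\subset O_{i+1}$ for some $n_i\ge1$. For $i=0,1,\dots$ in turn, list the sets $O_i\cap F^{-r}(O_{i+1})$ with $r=n_i,\dots,1$, and take the component of each that contains $X$. This gives a decreasing basis $(U_j)$ of connected open neighbourhoods of $X$ with $F(U_j)\subset U_{j+1}$. Choose a non-decreasing sequence $a(j)\to\infty$ such that $p_{a(j)}$ is defined on $U_j$.

Since $X$ is contractible in $U_j$, it lifts to the universal cover $\tilde U_j$. Fix a lift and call it $X$ again. The inclusion and $F$ have unique lifts $\iota:\tilde U_{j+1}\to\tilde U_j$ and $\tilde F:\tilde U_j\to\tilde U_{j+1}$ that restrict on $X$ to the identity and to $F$, and these lifts commute.

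\emph{Step 2: new trees.}
Regard $p_{a(j)}$ as a map on $\tilde U_j$. For each vertex $v$ of $\Gamma_{a(j)}$, call the components of the preimage of the open star $\st\,v$ the \emph{pieces} over $v$. Let $\NN_j$ be the nerve of this cover of $\tilde U_j$, a graph that we metrise with edges of length one. The barycentric coordinates of $p_{a(j)}$ define a canonical map $\alpha_j:\tilde U_j\to\NN_j$, through which $p_{a(j)}$ factors. Because the pieces are open and connected, $\alpha_j$ is onto on fundamental groups. So $\NN_j$ is a tree.

Let $\rho:\Gamma_{a(j+1)}\to\Gamma_{a(j)}$ be the bonding map, and let $V'$ be a piece over a vertex $v'$ of $\Gamma_{a(j+1)}$. Write $\rho(v')=\sum t_vv$ with all $t_v>0$. For each such $v$ we have $\rho(\st\,v')\subset\st\,v$, so $\iota(V')$ lies in a single piece $V_v$ over $v$. Sending $V'$ to $\sum t_vV_v$ and extending linearly defines a map $\pi_j:\NN_{j+1}\to\NN_j$ with
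$$
\pi_j\alpha_{j+1}=\alpha_j\iota.
$$

We check that $T_j=\alpha_j(X)$ is a finite tree. For large $b\ge a(j)$ the absolute retract $\{\lambda\ge b\}\subset Z$ lies in $U_j$, and it has a lift to $\tilde U_j$ that extends the lift of $X$. Within it, each $x\in X$ is joined to $\pr_b(x)\in\Gamma_b$ by an arc on which $p_{a(j)}$, and hence $\alpha_j$, is constant. So the continuum $T_j$ lies in $\alpha_j(\Gamma_b)$, which is contained in finitely many edges.

The surjections $\alpha_j:X\to T_j$ are compatible and separate points, so they identify $X$ with the inverse limit of $(T_j,\pi_j)$. Let $Y$ be the telescope of this sequence.

\emph{Step 3: dynamics on $Y$.}
There are numbers $\delta_j\downarrow0$ such that the union of any two intersecting pieces of $\tilde U_j$ projects to a subset of $E$ of diameter less than $\delta_j$. Otherwise, passing to a limit would give distinct points of $X$ that have the same image in every $\Gamma_b$.

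For $x\in X$, let $C_j(x)$ be the component containing $x$ of the preimage of $B(x,\delta_j)$ in $\tilde U_j$, and put
$$
Q_j(x)=\alpha_{j+1}\tilde F(C_j(x))\subset\NN_{j+1}.
$$
These sets have three properties.
\begin{itemize}
\item[(1)] $Q_j(x)$ is a path connected subset of a tree, so it contains the arc between any two of its points.
\item[(2)] $\pi_{j+1}(Q_{j+1}(x))\subset Q_j(x)$.
\item[(3)] For fixed $i$, the image of $Q_j(x)$ in $\NN_i$ shrinks to $\alpha_i(F(x))$ as $j\to\infty$, uniformly in $x\in X$.
\end{itemize}
Property (2) holds because $\iota(C_{j+1}(x))\subset C_j(x)$. For (3), the image of $\tilde F(C_j(x))$ in $\tilde U_i$ is connected, contains $F(x)$, and projects into a small ball about $F(x)$. It therefore lies in the sheet through $F(x)$ over that ball, and (3) follows from the continuity of $\alpha_i$ and the compactness of $X$.

Triangulate $T_j$ so that each edge lies in an edge of $\NN_j$. For each vertex $y$ choose $x_y\in X$ with $\alpha_j(x_y)=y$, and set $\phi_j(y)=\alpha_{j+1}(F(x_y))$. Extend this to $\phi_j:T_j\to T_{j+1}$ by mapping each edge onto the arc between the images of its ends. If $\alpha_j(x)$ lies in the edge $[y,y']$, then $x$, $x_y$ and $x_{y'}$ lie in the union of two intersecting pieces, and hence in $C_j(x)$. By (1),
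\begin{equation}\label{carrier}
\phi_j(\alpha_j(x))\in Q_j(x)\qquad\mbox{for all }x\in X.
\end{equation}

Define $\Phi:Y\to Y$ to be $F$ on $X$, and as follows on the cylinder of $\pi_j$, where $y\in T_{j+1}$. As $t$ runs from $j$ to $j+\frac12$, the point $\Phi(y,t)$ stays at height $j+1$ and traverses the arc in $T_{j+1}$ from $\phi_j\pi_j(y)$ to $\pi_{j+1}\phi_{j+1}(y)$ at constant speed. For $j+\frac12<t\le j+1$ put $\Phi(y,t)=(\phi_{j+1}(y),2t-j)$.

These definitions fit together continuously on $Y\setminus X$, and $\lambda\circ\Phi\ge\lambda+\frac12$. If $y=\alpha_{j+1}(x)$, then (1), (2) and (\ref{carrier}) give $\pr_{j+1}\Phi(y,t)\in Q_j(x)$. By (3), $\Phi$ is therefore continuous at the points of $X$ as well.

\emph{Step 4: conclusion.}
Embed $Y$ in $\R^4$ using Lemma \ref{tel}, and let $r:\R^4\to Y$ be a retraction. Lemma \ref{henon} applies to $\varphi=\Phi\circ r$ and
$$
K_j=\{x\in\R^4:\ \lambda(r(x))\ge j/4,\ |x-r(x)|\le2^{-j}\},
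$$
and gives the required homeomorphism of $\R^8$.
\end{proof}

\section{Dynamics in finite dimensions}

We can now prove the main theorem. Its positive parts apply to homeomorphisms of $E$, and also to the time-$t$ maps of semiflows that are injective on their attractors.

\begin{theorem}\label{main}
Suppose that $F:E\to E$ is injective on its global attractor $\AA$ and that $\dim\AA\le k$.
\begin{itemize}
\item[(i)] There is an embedding $e:\AA\to\R^{2k+2}$ such that, for every $\epsilon>0$, some homeomorphism $f$ of $\R^{2k+2}$ satisfies $f\circ e=e\circ F$ on $\AA$ and has a global attractor $A_f$ with
$$
e(\AA)\subset A_f\subset N(e(\AA),\epsilon).
$$
\item[(ii)] If $k\le1$, there are an embedding $e:\AA\to\R^{4k+4}$ and a homeomorphism $f$ of $\R^{4k+4}$ with $f\circ e=e\circ F$ on $\AA$ and $A_f=e(\AA)$.
\end{itemize}
The dimension in {\rm(i)} and the range of $k$ in {\rm(ii)} are optimal, even for homeomorphisms of $\ell^2$:
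\begin{itemize}
\item[(iii)] For every $k\ge1$ there is a homeomorphism of $\ell^2$ with a $k$-dimensional global attractor whose dynamics cannot be embedded in any homeomorphism of $\R^{2k+1}$.
\item[(iv)] There is a homeomorphism of $\ell^2$ that has a two-dimensional global attractor and no fixed point. The dynamics on this attractor is not conjugate to the dynamics on the global attractor of any continuous map of any $\R^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{shape} and Proposition \ref{upper}. Part (ii) is Proposition \ref{one} if $\dim\AA=1$, and if $\dim\AA=0$ then $\AA$ is a point. For (iii), apply Theorem \ref{hilbert} to the example in Proposition \ref{lower}.

For (iv), apply Theorem \ref{hilbert} to the example in Proposition \ref{CF}. The resulting homeomorphism $G$ has no fixed point, since any fixed point would lie in the attractor. A global attractor in $\R^n$ with conjugate dynamics would have trivial shape and no fixed point, contradicting Lemma \ref{fixed}. By (ii), the dimension of the attractor is then exactly two.
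\end{proof}

Since $\|G(v)\|\le\|v\|/2+C$, the map $G$ takes every sufficiently large closed ball about the origin into itself. So it is also a fixed-point-free self-map of a closed bounded convex set, with a compact attractor that attracts the whole set.

Suspending $G$ and coning off gives a counterexample in continuous time.

\begin{theorem}\label{flow}
There is a flow on $\ell^2$ with a global attractor of dimension at most $4$ whose dynamics is not conjugate to the dynamics on the global attractor of any semiflow on any $\R^n$.
\end{theorem}

\begin{proof}
Let $G$ be the homeomorphism just constructed, $E$ its phase space, and $X$ its attractor. By Theorem \ref{hilbert}, $\Lambda$ lies on a one-parameter group $\Lambda^t$ with $\|\Lambda^tv\|=2^{-t}\|v\|$, and $w=\Lambda^{-1}G$ moves points a bounded distance. So $w_s(v)=sw(v/s)$, with $w_0=\id$, is an isotopy. Put $W_{j+s}=\Lambda^sw_sG^j$ for $j\in\Z$ and $s\in[0,1]$. Then $W_{s+1}=W_sG$ for all $s\in\R$. Summing a geometric series shows that $G^j-\Lambda^j$ is bounded uniformly in $j\ge0$, and hence that
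\begin{equation}\label{lin}
\|W_{s+t}W_s^{-1}(v)-\Lambda^tv\|\le C\qquad(s\in\R,\ t\ge-1,\ v\in E).
\end{equation}

Let $r\mapsto r_t$ be the flow of $\dot r=r(1-r)/(2+2r)$ on $[0,\infty)$. Then $r_t\le e^{t/2}r$ for $t\ge0$, and $r_t/r\to e^{t/2}$ as $r\to0$. On $\C\times E$ define
\begin{align*}
\Psi_t(re^{2\pi is},rv)&=\bigl(r_te^{2\pi i(s+t)},\,r_tW_{s+t}W_s^{-1}(v)\bigr)\qquad(r>0),\\
\Psi_t(0,u)&=(0,e^{t/2}\Lambda^tu).
\end{align*}
This is a well-defined flow, and (\ref{lin}) shows that it is continuous at $\{0\}\times E$. The set
$$
\AA=\{(re^{2\pi is},rW_s(x)):\ 0\le r\le1,\ s\in\R,\ x\in X\}
$$
is compact and invariant. It is the cone on the mapping torus of $G|_X$, so $\dim\AA\le4$.

To see that $\AA$ attracts bounded sets, write $\Psi_t(z,u)=(z_t,u_t)$. By (\ref{lin}),
$$
\|u_t\|\le(e^{1/2}/2)^t\|u\|+Cr_t=Cr_t+o(1),
$$
and $r_t\le1+o(1)$, uniformly on bounded sets. Fix $\eta>0$. If $r_t\le\eta$, then $(z_t,u_t)$ is within $(C+1)\eta+o(1)$ of $(0,0)\in\AA$. If $r_t>\eta$, then for any fixed $\tau$ we have $r_{t-\tau}>\eta e^{-\tau/2}$, and so $\|u_{t-\tau}/r_{t-\tau}\|\le C+1$ once $t$ is large. Since $X$ attracts bounded sets under $G$, a large enough $\tau$ ensures that $u_t/r_t$ is within $\eta$ of $W_{s+t}(X)$. So $\AA$ is the global attractor.

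Now suppose that a semiflow $S(\cdot)$ on $\R^n$ has a global attractor $A$ with conjugate dynamics. Extend the first coordinate of $\AA$ to a map $z:\R^n\to\C$, and let $T=A\cap\{|z|=1\}$ and $X_0=A\cap\{z=1\}$.

For points $x$ close enough to $A$, $|z(x)|\ge\frac12$ implies $|z(S(1)x)|\ge\frac12$. Orbits that start close to $A$ stay close to it. So the $\omega$-limit set under $S(1)$ of a small neighbourhood of $T$ is an invariant subset of $A\cap\{|z|\ge\frac12\}$, and any such subset lies in $T$. Thus $T$ attracts one of its neighbourhoods under the semiflow.

Where $z(x)\notin(-\infty,0]$, let $s(x)=\arg z(x)/2\pi\in(-\frac12,\frac12)$ and $R(x)=S(1-s(x))x$. The map $R$ sends $T\cap\{|s|\le\frac14\}$ into $X_0$, and $R|_{X_0}$ is conjugate to $G|_X$. The $R$-orbit of a point near $X_0$ samples its $S$-orbit at times that increase by at least $\frac12$. By continuity and the attraction of $T$, this $R$-orbit stays near $X_0$ and converges to it, uniformly in the starting point. Lemma \ref{fixed} now gives a fixed point of $R$ in $X_0$, and hence a fixed point of $G$, which is impossible.
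\end{proof}

\section{Conclusion and open problems}

The dynamics on a $k$-dimensional global attractor can always be placed inside an arbitrarily slightly larger global attractor in $\R^{2k+2}$. In general no smaller dimension will do, and for $k\ge2$ the enlargement cannot be avoided in any dimension.

Some questions remain. For $k=1$ our results show only that the least dimension allowing exact realisation lies between $4$ and $8$. We have not proved an analogue of Theorem \ref{main}(i) for flows.

Our counterexamples rely on a lack of compactness near the attractor, and we make no claim that they are smooth. Compact maps, such as the solution operators of parabolic equations, do have fixed points in their global attractors, so the obstruction used here does not apply to them. We do not know whether their finite-dimensional attractors can always be realised exactly.

\section{References}

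\parindent0pt\parskip3pt

R.D. Anderson (1969) Strongly negligible sets in Fr\'echet manifolds. {\it Bull. Amer. Math. Soc.} {\bf 75}, 64--67.

M. Barge \& J. Martin (1990) The construction of global attractors. {\it Proc. Amer. Math. Soc.} {\bf 110}, 523--525.

F.E. Browder (1959) On a generalization of the Schauder fixed point theorem. {\it Duke Math. J.} {\bf 26}, 291--303.

M. Brown (1960a) A proof of the generalized Schoenflies theorem. {\it Bull. Amer. Math. Soc.} {\bf 66}, 74--76.

M. Brown (1960b) Some applications of an approximation theorem for inverse limits. {\it Proc. Amer. Math. Soc.} {\bf 11}, 478--483.

J.L. Bryant (1969) On embeddings of compacta in Euclidean space. {\it Proc. Amer. Math. Soc.} {\bf 23}, 46--51.

J.H. Case \& R.E. Chamberlin (1960) Characterizations of tree-like continua. {\it Pacific J. Math.} {\bf 10}, 73--84.

R. Cauty (2017) Un th\'eor\`eme de Lefschetz--Hopf pour les fonctions \`a it\'er\'ees compactes. {\it J. Reine Angew. Math.} {\bf 729}, 1--27.

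P.E. Conner \& E.E. Floyd (1959) On the construction of periodic maps without fixed points. {\it Proc. Amer. Math. Soc.} {\bf 10}, 354--360.

R.J. Daverman (1986) {\it Decompositions of manifolds}. Academic Press, London.

A. Eden, C. Foias, B. Nicolaenko, \& R. Temam (1994) {\it Exponential attractors for dissipative evolution equations}. Wiley, New York.

B.M. Garay (1991) Strong cellularity and global asymptotic stability. {\it Fund. Math.} {\bf 138}, 147--154.

J.K. Hale (1988) {\it Asymptotic behavior of dissipative systems}. American Mathematical Society, Providence, RI.

J.K. Hale \& O. Lopes (2008) Some results in asymptotic fixed point theory. {\it J. Fixed Point Theory Appl.} {\bf 4}, 1--11.

W. Hurewicz \& H. Wallman (1941) {\it Dimension theory}. Princeton University Press, Princeton, NJ.

L. Janos \& J.L. Solomon (1978) A fixed point theorem and attractors. {\it Proc. Amer. Math. Soc.} {\bf 71}, 257--262.

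S. Kaliman (1991) Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$. {\it Proc. Amer. Math. Soc.} {\bf 113}, 325--334.

V.L. Klee (1955) Some topological properties of convex sets. {\it Trans. Amer. Math. Soc.} {\bf 78}, 30--45.

J. Krasinkiewicz (1976) On a method of constructing ANR-sets. An application of inverse limits. {\it Fund. Math.} {\bf 92}, 95--112.

J. Mallet-Paret \& R.D. Nussbaum (2008) Asymptotic fixed point theory and the beer barrel theorem. {\it J. Fixed Point Theory Appl.} {\bf 4}, 203--245.

S. Marde\v si\'c \& J. Segal (1963) $\epsilon$-mappings onto polyhedra. {\it Trans. Amer. Math. Soc.} {\bf 109}, 146--164.

M. Mather (1965) Counting homotopy types of manifolds. {\it Topology} {\bf 3}, 93--94.

D.R. McMillan (1964) A criterion for cellularity in a manifold. {\it Ann. Math.} {\bf 79}, 327--337.

S.A. Melikhov \& E.V. Shchepin (2006) The telescope approach to embeddability of compacta. arXiv:math/0612085.

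R.D. Nussbaum (1972) Some asymptotic fixed point theorems. {\it Trans. Amer. Math. Soc.} {\bf 171}, 349--375.

E. Pinto de Moura, J.C. Robinson, \& J.J. S\'anchez-Gabites (2011) Embedding of global attractors and their dynamics. {\it Proc. Amer. Math. Soc.} {\bf 139}, 3497--3512.

D. Repov\v s, A.B. Skopenkov, \& E.V. \v S\v cepin (1995) On embeddability of $X\times I$ into Euclidean space. {\it Houston J. Math.} {\bf 21}, 199--204.

J.C. Robinson \& J.J. S\'anchez-Gabites (2013) On finite-dimensional attractors of homeomorphisms. arXiv:1306.5959.

H. Steinlein (2015) 70 years of asymptotic fixed point theory. {\it J. Fixed Point Theory Appl.} {\bf 17}, 3--21.

F. Temur (2026) A counterexample to Horn's coincidence conjecture. arXiv:2609.06247.

\end{document}
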